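\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\comm}{\mathrm{comm}}
\newcommand{\free}{\mathrm{free}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A de Finetti theorem for $\ee$-independence]{A de Finetti theorem for mixtures of classical and free independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speicher and Weber showed that $\ee$-independent, identically distributed variables are invariant under the quantum groups $S_n^\ee$. We prove a converse for infinite families. Suppose that every vertex of the graph $\ee$ can be cloned. Then invariance is equivalent to being conditionally $\ee$-independent and identically distributed, except when the graph or its complement is a nontrivial disjoint union of cliques, where the equivalence is false. Outside these exceptions, a single edge forces the tail algebra to be central, so the invariant distributions are exactly the mixtures of the scalar ones. The proof rests on an operator-valued de Finetti theorem for finitely many sequences with an arbitrary pattern of commutation relations.
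\end{abstract}

\maketitle

\section{Introduction}

By de Finetti's theorem, an infinite sequence of commuting random variables is invariant under the groups $S_n$ exactly if it is conditionally independent and identically distributed. K\"ostler and Speicher \cite{KS} proved the free counterpart, in which Wang's quantum groups $S_n^+$ \cite{Wan} characterize freeness with amalgamation. This article treats the $\ee$-independence of M\l otkowski \cite{Mlo} and of Speicher and Wysocza\'nski \cite{SpWy}, which contains both cases. Here $\ee=(\ee_{ij})_{i,j\in I}$ is the adjacency matrix of a simple graph, and two of the variables $(x_i)_{i\in I}$ are
\begin{itemize}
\item classically independent if they are joined by an edge,
\item and free if they are not.
\end{itemize}
We write $\ee_\comm$ for the complete graph and $\ee_\free$ for the graph without edges.

The candidates for the symmetries were proposed by Speicher and Weber \cite{SpWe}. A matrix is a \emph{magic unitary} if its entries are projections and its rows and columns sum to $1$. For a finite set $F\subset I$, put
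\[C(S_F^\ee):=C^*(u_{ij},\ i,j\in F\;|\; u \text{ is a magic unitary},\ \mathring R^\ee),\]
where the relations $\mathring R^\ee$ are:
\[u_{ik}u_{jl}=\begin{cases}u_{jl}u_{ik}&\text{if }\ee_{ij}=\ee_{kl}=1\\ 0&\text{if }\ee_{ij}\neq\ee_{kl}\end{cases}\]
This is Bichon's quantum automorphism group \cite{Bic} of the graph induced on $F$. The de Finetti theorem of \cite{SpWe} has one direction: $\ee$-independent, identically distributed variables are invariant under $S_F^\ee$. Two things stand in the way of a converse.
\begin{itemize}
\item One needs an operator-valued form of $\ee$-independence. Its absence is pointed out in \cite[Sect.~9]{SpWe}, and again, for a different purpose, in \cite{CSHJKN}.
\item The quantum group $S_F^\ee$ may be trivial, so the infinite graph has to supply enough symmetric finite subgraphs.
\end{itemize}
For the first point, we show that conditioning reduces to a central subalgebra once the variables are identically distributed and there is an edge. For the second, we ask that vertices can be cloned.

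The closest earlier results, apart from \cite{SpWe}, are the de Finetti theorems for $\ee_\comm$ and $\ee_\free$ in \cite{KS,Cur,BCS,Liu}. From \cite{Cur,BCS} we take the idea of expanding invariant moments over partitions and then averaging. Centrality will come from asymptotic commutation, as in St\o rmer's theorem \cite{Sto}. For commuting variables indexed by a homogeneous structure, de Finetti theorems are due to Ackerman \cite{Ack}, Crane and Towsner \cite{CT}, and Jahel and Tsankov \cite{JT}. Our cloning condition is modelled on the hypothesis ``no algebraicity'' in \cite{JT}.

\section{Main results}

Throughout, $I$ is countably infinite. The variables $x_i$ are selfadjoint and generate a von Neumann algebra $M$ with a faithful normal state $\phi$, which is not assumed to be a trace. We always suppose that $x_ix_j=x_jx_i$ if $\ee_{ij}=1$. The \emph{tail algebra} is:
\[M_\infty:=\bigcap_{A\subset I\text{ finite}}W^*(x_i\;|\;i\notin A)\]

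\begin{definition}\label{DefGraphs}
\begin{itemize}
\item[(a)] The graph $\ee$ is \emph{clonable} if for every finite $A\subset I$ and every $v\in A$ there is $j\notin A$ with $\ee_{ja}=\ee_{va}$ for all $a\in A\setminus\{v\}$.
\item[(b)] It is \emph{imprimitive} if $\ee\neq\ee_\comm,\ee_\free$ and either the graph or its complement is a disjoint union of cliques. Otherwise it is \emph{primitive}.
\end{itemize}
\end{definition}

Clonable graphs include the Rado graph, almost every sample of any exchangeable random graph, and every graph obtained from a finite one by replacing each vertex with an infinite clique or an infinite edgeless set.

\begin{theorem}[Thm.~\ref{DeFinetti}]\label{Main}
Let $\ee\neq\ee_\free$ be clonable and primitive. The following are equivalent.
\begin{itemize}
\item[(i)] The distribution is invariant under $S_F^\ee$ for all finite $F\subset I$.
\item[(ii)] The variables are $\ee$-independent and identically distributed over some subalgebra of $M$.
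\item[(iii)] The tail algebra is central in $M$, and the variables are $\ee$-independent and identically distributed over it.
\item[(iv)] The distribution is a mixture $\int\mu^\ee\,d\rho(\mu)$, where $\mu^\ee$ is the distribution of $\ee$-independent variables each having the law $\mu$.
\end{itemize}
The measure $\rho$ is then unique, and $\phi$ is a trace.
\end{theorem}

For $\ee_\free$, the equivalence of (i) and (ii) is the theorem of \cite{KS}. Centrality fails there: every countably generated von Neumann algebra with a faithful normal state is a tail algebra \cite{DK}. Next we describe the range of the equivalence.

\begin{theorem}[Prop.~\ref{Imprimitive}, Cor.~\ref{Dichotomy}, Prop.~\ref{Triangle}]
For a clonable or homogeneous graph $\ee$, conditions (i) and (ii) are equivalent for all families $(x_i)$ if and only if $\ee$ is primitive. Moreover, the equivalence fails for a primitive graph in which only three vertices cannot be cloned.
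\end{theorem}

We do not classify the non-clonable graphs for which the equivalence holds; see Section \ref{SectOpen}.

Our main tool is an operator-valued theorem which needs no primitivity. It concerns finitely many sequences $(x_i)_{i\in I_v}$, $v\in V$, whose commutation relations depend only on the sequences to which the variables belong.

\begin{theorem}[Thm.~\ref{Sequences}]
In this situation, invariance under $S_F^\ee$ along an explicit exhaustion of $I$ is equivalent to the following two conditions.
\begin{itemize}
\item The distribution is invariant under permutations within each sequence.
\item For every $U\subset V$, the connected components of $\bigcup_{v\in U}I_v$ are free over the algebra fixed by the permutations of the sequences in $U$.
\end{itemize}
These conditions imply $\ee$-independence over the tail algebra.
\end{theorem}

In Theorem \ref{Others} we also obtain converses for the $\ee$-versions of $H_n^+$, $B_n^+$ and $O_n^+$.

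\section{Preliminaries on conditional $\ee$-independence}

We put $\|a\|_2:=\phi(a^*a)^{1/2}$. On bounded subsets of $M$ this norm induces the strong topology, in which multiplication is jointly continuous. Conditional expectations are normal and $\phi$-preserving. For $B\subset M$ we write $B\langle x_i\;|\;i\in S\rangle$ for the algebra generated by $B$ and the indicated variables.

\begin{definition}
Let $F\subset I$ be finite and let $u=(u_{ij})_{i,j\in F}$ be a matrix over a unital $C^*$-algebra. A function $\xi:F^k\to\CC$ is \emph{fixed} by $u$ if for all $j\in F^k$:
\begin{equation}\label{Fixed}
\xi(j)1=\sum_{i\in F^k}\xi(i)\,u_{i(1)j(1)}\cdots u_{i(k)j(k)}
\end{equation}
The distribution is \emph{invariant} under $u$ if all the moment functions $i\mapsto\phi(x_{i(1)}\cdots x_{i(k)})$ are fixed. Invariance under a quantum group means invariance under its matrix of generators.
\end{definition}

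Let $H_F^\ee$, $\mathring B_F^\ee$ and $\mathring O_F^\ee$ be obtained by imposing $\mathring R^\ee$ on the free hyperoctahedral, bistochastic and orthogonal quantum groups.

\begin{proposition}[{\cite[Lemma 6.7, Sect.~7, Thm.~9.6]{SpWe}}]\label{Known}
\leavevmode
\begin{itemize}
\item[(a)] In $C(S_F^\ee)$ we have $u\ee=\ee u$. The permutation matrix of any automorphism of the graph on $F$ satisfies $\mathring R^\ee$.
\item[(b)] Scalar $\ee$-independent variables with a common law $\mu$ are invariant under $S_F^\ee$. They are invariant under $H_F^\ee$, $\mathring B_F^\ee$ or $\mathring O_F^\ee$ if $\mu$ is symmetric, semicircular or centered semicircular, respectively.
\end{itemize}
\end{proposition}

A multi index $i\in I^k$ is \emph{reduced} if, whenever $p<r$ and $i(p)=i(r)$, there is $p<q<r$ with $i(q)\neq i(p)$ and $\ee_{i(p)i(q)}=0$.

\begin{definition}\label{DefCond}
Let $E:M\to B$ be a conditional expectation onto a unital von Neumann subalgebra.
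\begin{itemize}
\item[(a)] The variables are \emph{$\ee$-independent over $B$} if $E(a_1\cdots a_k)=0$ for all $a_l\in B\langle x_{i(l)}\rangle$ with $E(a_l)=0$, provided that $i$ is reduced or that some value occurs exactly once in $i$.
\item[(b)] They are \emph{identically distributed over $B$} if $E(P(x_i))$ is independent of $i$ for each noncommutative polynomial $P$ with coefficients in $B$.
\end{itemize}
\end{definition}

For $B=\CC$, part (a) is the usual $\ee$-independence, and for $\ee_\free$ it is freeness with amalgamation. In both cases the second alternative follows from the first by the moment-cumulant formula \cite{SpWy,Sp}. Centering the factors shows:
\begin{equation}\label{Factor}
E(x_{i(1)}\cdots x_{i(k)})=E(x_{i(1)})\cdots E(x_{i(k)})\quad\text{for distinct indices}
\end{equation}

Suppose that $m_1,m_2,\ldots$ are central elements of $M$. A \emph{reduced word} is a nonempty product $(x_{j(1)}^{k_1}-m_{k_1})\cdots(x_{j(r)}^{k_r}-m_{k_r})$ with $j$ reduced.

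\begin{lemma}\label{Reduction}
For $i\in I^k$ there is a polynomial $Q_i$, depending only on $i$ and $\ee$, such that $x_{i(1)}\cdots x_{i(k)}-Q_i(m_1,\ldots,m_k)$ is a combination of reduced words in these variables, with coefficients in $\CC[m_1,\ldots,m_k]$.
\end{lemma}
\begin{proof}
Treat all products $x_{j(1)}^{k_1}\cdots x_{j(r)}^{k_r}$ by induction on $r$. If $j$ is not reduced, two factors with the same index can be moved together and merged. If $j$ is reduced, the product differs from the corresponding reduced word by terms with fewer factors.
\end{proof}

For a compactly supported probability measure $\mu$ with moments $\mu_1,\mu_2,\ldots$, the distribution $\mu^\ee$ exists and is tracial \cite{Mlo,CF}. By the lemma, its moments are $Q_i(\mu_1,\ldots,\mu_k)$. A \emph{mixture} is a distribution $\int\mu^\ee\,d\rho(\mu)$, where $\rho$ is a Borel probability measure on the space of probability measures on some interval $[-L,L]$. Every mixture is tracial, hence is realized in our setting by its GNS representation. It determines $\rho$ by the Stone--Weierstrass theorem, since for distinct indices:
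\[\phi(x_{i(1)}^{k_1}\cdots x_{i(r)}^{k_r})=\int\mu_{k_1}\cdots\mu_{k_r}\,d\rho(\mu)\]

\begin{proposition}\label{Collapse}
Let $\ee\neq\ee_\free$, and let the variables be $\ee$-independent and identically distributed over $B$. Then the elements $m_k:=E(x_i^k)$ are central in $M$, and the distribution is a mixture.
\end{proposition}
\begin{proof}
Choose $i,j$ with $\ee_{ij}=1$. Put $y:=x_j^k-m_k$ and $c:=[x_i,m_k]=-[x_i,y]$. For $a,a'\in B\langle x_i\rangle$ we have $E(aya')=0$, as one sees by centering $a$ and $a'$ and noting that $j$ occurs only once. Therefore:
\[E(c^*c)=E(c^*yx_i)-E(c^*x_iy)=0\]
Since the variables are identically distributed over $B$, we get $\|[x_l,m_k]\|_2=0$ for every $l$. Thus $m_k$ is central, and Lemma \ref{Reduction} gives $E(x_{i(1)}\cdots x_{i(k)})=Q_i(m_1,\ldots,m_k)$.

All $x_i$ have the same law, hence the same norm $L$. Let $C(\Omega)$ be the unital $C^*$-algebra generated by the $m_k$. Each $\omega\in\Omega$ defines a probability measure $f\mapsto E(f(x_i))(\omega)$ on $[-L,L]$ with moments $m_k(\omega)$. Take for $\rho$ the image under this map of the measure on $\Omega$ given by $\phi$.
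\end{proof}

\section{Symmetries of finitely many sequences}\label{SectSeq}

In this section $V=\{1,\ldots,d\}$, and $\gamma\in M_d(\{0,1\})$ is symmetric with arbitrary diagonal. We let $I=V\times\NN$, with \emph{classes} $I_v=\{v\}\times\NN$, and we put $\ee_{ij}=\gamma_{vw}$ for distinct $i\in I_v$ and $j\in I_w$. We call $\ee$ the \emph{blow-up} of $\gamma$. We write $I_U:=\bigcup_{v\in U}I_v$ and $[N]:=\{1,\ldots,N\}$.

\subsection{Twin invariance}

Let $u^v$, for $v\in V$, be magic unitaries over a common $C^*$-algebra, indexed by finite subsets of $I_v$. We call them \emph{compatible} if the entries of $u^v$ commute with those of $u^w$ whenever $\gamma_{vw}=1$, including the case $v=w$. This is exactly what $\mathring R^\ee$ says for the block diagonal matrix $\bigoplus_vu^v$. Such families are the representations of a graph product, in the sense of \cite{CF}, of classical and quantum permutation groups.

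\begin{definition}
The distribution is \emph{twin invariant} if it is invariant under $\bigoplus_vu^v$ for every compatible family.
\end{definition}

Adding an identity block to $u^v$ preserves compatibility. So it is enough to test families indexed by the sets $\{v\}\times[N]$, for large $N$.

Two classes with equal rows in $\gamma$ can be merged without changing the graph. The assumption in the next lemma is therefore only a normalization.

\begin{lemma}\label{Exhaustion}
Let the rows of $\gamma$ be distinct and put $F_N:=\{(v,n)\;|\;n\leq2^vN\}$. Then twin invariance is equivalent to invariance under $S_{F_N}^\ee$ for all $N$.
\end{lemma}
\begin{proof}
It suffices to show that the matrix of generators of $S_{F_N}^\ee$ is block diagonal. The degree of $i\in I_v$ in $F_N$ is $\deg i=N\sum_w\gamma_{vw}2^w-\gamma_{vv}$. The sums over $w$ are distinct even numbers, so different classes have different degrees. Applying $u\ee=\ee u$ to the constant vector gives $\sum_ju_{ij}\deg j=\deg i$. Multiplying by $u_{ij}$ shows that $u_{ij}=0$ if $\deg i\neq\deg j$.
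\end{proof}

\subsection{The fixed functions}

Fix $c\in V^s$ and $N\geq\max(s,4)$. We identify $n\in[N]^s$ with the multi index $i(t)=(c(t),n(t))$. Let $P(c)$ be the set of partitions of $[s]$ on whose blocks $c$ is constant, so that each block has a class. For $\pi\in P(c)$, let $T_\pi(n)$ be $1$ if $n$ is constant on the blocks of $\pi$, and $0$ otherwise.

By M\"obius inversion, the $T_\pi$ form a basis of the space of those functions on $[N]^s$ which are invariant under permutations within each class. We call $\pi$ \emph{admissible} if $\gamma_{vw}=1$ whenever a block of class $v$ crosses a different block of class $w$.

\begin{lemma}\label{Span}
For $\xi=\sum_{\pi\in P(c)}\lambda_\pi T_\pi$ the following are equivalent.
\begin{itemize}
\item[(a)] For every compatible family of size $N$ and all $n$:
\[\xi(n)1=\sum_{n'}\xi(n')\,u^{c(1)}_{n'(1)n(1)}\cdots u^{c(s)}_{n'(s)n(s)}\]
\item[(b)] Let $\gamma_{vw}=0$, possibly with $v=w$, and freeze the arguments $n(t)$ with $c(t)\notin\{v,w\}$. Then $\xi$, as a function of the others, is a linear combination of functions $T_\pi$ in which no block of class $v$ crosses a different block of class $w$.
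\item[(c)] We have $\lambda_\pi=0$ unless $\pi$ is admissible.
\end{itemize}
Moreover, every function satisfying (a) lies in the span of the $T_\pi$.
\end{lemma}
\begin{proof}
The last assertion follows by taking permutation matrices in (a).

\emph{(a) implies (b).} Take identity matrices for the classes other than $v$ and $w$, so that only the unfrozen positions matter. We choose the remaining matrices and a state $h$, and we apply $h$ to (a). It is then enough that
\begin{equation}\label{Haar}
n\mapsto h\Big(\prod_tu^{c(t)}_{n'(t)n(t)}\Big)
\end{equation}
has the form required in (b) for each $n'$, the product being taken in increasing order.

If $v=w$, let $u^v$ be the matrix of generators of $S_N^+$ and let $h$ be the Haar state. By the Weingarten formula \cite{BC}, the function \eqref{Haar} is a linear combination of $T_\pi$ with $\pi$ noncrossing.

If $v\neq w$, let $u^v$ and $u^w$ be uniformly distributed classical permutation matrices which are free from each other with respect to $h$. Mixed free cumulants vanish. Expressing the other cumulants through moments \cite{NS}, we write \eqref{Haar} as a linear combination of the functions
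\[n\mapsto\prod_{W\in\sigma}h\Big(\prod_{t\in W}u^{c(t)}_{n'(t)n(t)}\Big),\]
where $\sigma$ is noncrossing and $c$ is constant on its blocks. Such a function depends only on the kernels of the restrictions $n|_W$. Hence it is a linear combination of $T_\pi$ with $\pi\leq\sigma$, and in such $\pi$ blocks of different classes do not cross.

\emph{(b) implies (c).} Each $T_\pi$ is the tensor product of its frozen and its unfrozen part. By linear independence of the factors, (b) forces $\lambda_\pi=0$ whenever a block of class $v$ crosses a different block of class $w$.

\emph{(c) implies (a).} We may take $\xi=T_\pi$ with $\pi$ admissible. Choose a block $W$ with $\max W-\min W$ minimal. Any other block meeting the interval $[\min W,\max W]$ also has a point outside it, and so crosses $W$. By compatibility, we may move the factors belonging to $W$ next to each other. Summing over their common row index gives $1$ if $n$ is constant on $W$, and $0$ otherwise. Remove $W$ and use induction.
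\end{proof}

\subsection{Vanishing of centered products}

For $U\subset V$, let $\Sigma_U$ be the group of finitely supported permutations of $I$ which preserve the classes and fix all points outside $I_U$. Suppose that the distribution is invariant under $\Sigma_V$. Since $\phi$ is faithful, $\Sigma_V$ acts on $M$ by $\phi$-preserving automorphisms. Let $M^U$ be the fixed point algebra of $\Sigma_U$.

Consider the averages over the finite subgroups of $\Sigma_U$ supported in $U\times[N]$. They are conditional expectations, and they form a decreasing sequence of projections in $L^2(M,\phi)$. So they converge pointwise strongly to a conditional expectation $E_U:M\to M^U$, and $E_U\circ g=E_U$ for $g\in\Sigma_U$.

\begin{lemma}\label{FarAway}
Let $A\subset I_U$ be finite. Every $b\in M^U$ is the strong limit of a bounded sequence of polynomials in the $x_i$ with $i\notin A$. In particular, $M^V=M_\infty$.
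\end{lemma}
\begin{proof}
By Kaplansky's theorem there is a polynomial $p$ with $\|p\|\leq\|b\|$ and $\|b-p\|_2$ arbitrarily small. Choose $g\in\Sigma_U$ such that $g(p)$ involves no index from $A$. Then $\|b-g(p)\|_2=\|b-p\|_2$. This gives the first claim and $M^V\subset M_\infty$. The reverse inclusion holds because permutations in $\Sigma_V$ have finite support.
\end{proof}

\begin{proposition}\label{Vanishing}
Let the distribution be twin invariant. Let $S_1,\ldots,S_k\subset I_U$ be finite, and let $a_l\in M^U\langle x_i\;|\;i\in S_l\rangle$ satisfy $E_U(a_l)=0$. Then $E_U(a_1\cdots a_k)=0$ in each of the following cases.
\begin{itemize}
\item[(a)] One of the sets $S_l$ is disjoint from all the others.
\item[(b)] Whenever $p<r$ and $i\in S_p\cap S_r$, there is $p<q<r$ such that $S_q$ contains neither $i$ nor a neighbour of $i$.
\end{itemize}
\end{proposition}
\begin{proof}
We may replace $a_1$ by $ba_1$ with $b\in M^U$. Hence it is enough to prove $\phi(a_1\cdots a_k)=0$.

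\emph{Step 1: Proof of (a).}

Suppose that $g\in\Sigma_U$ maps $S_l$ to a set disjoint from the other $S_p$. Some element of $\Sigma_U$ agrees with $g$ on $S_l$ and fixes the other $S_p$ pointwise. Thus:
\[\phi(a_1\cdots a_k)=\phi(a_1\cdots g(a_l)\cdots a_k)\]
Among the permutations supported in $U\times[N]$, the proportion of such $g$ tends to $1$. Averaging yields $\phi(a_1\cdots a_k)=\phi(a_1\cdots E_U(a_l)\cdots a_k)=0$.

\emph{Step 2: Reduction of (b) to an alternating sum.}

Choose $g_1,\ldots,g_k\in\Sigma_U$ such that the sets $g_l(S_l)$ are disjoint from each other and from all $S_p$. For $L\subset[k]$, let $a^L$ be the product $a_1\cdots a_k$ in which $a_l$ is replaced by $g_l(a_l)$ for each $l\in L$. By (a), we have $\phi(a^L)=0$ for $L\neq\emptyset$. So it suffices to show:
\begin{equation}\label{Alternating}
\sum_{L\subset[k]}(-1)^{|L|}\phi(a^L)=0
\end{equation}
We prove this without the assumption $E_U(a_l)=0$. By multilinearity we may then suppose that each $a_l$ is a monomial, so that
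\[a_1\cdots a_k=b_0x_{i(1)}b_1\cdots x_{i(s)}b_s\qquad\text{with }b_t\in M^U.\]
The factors $a_l$ divide $[s]$ into $k$ consecutive, possibly empty, \emph{segments}.

\emph{Step 3: Expansion over partitions.}

Let $c(t)$ be the class of $i(t)$. Take $N\geq\max(s,4)$ so large that $U\times[N]$ contains all $S_l$ and $g_l(S_l)$, and put:
\[\xi(n):=\phi(b_0x_{(c(1),n(1))}b_1\cdots x_{(c(s),n(s))}b_s),\qquad n\in[N]^s\]
We claim that $\xi$ satisfies Lemma \ref{Span}(a). If the $b_t$ are polynomials in variables with indices outside $U\times[N]$, this is twin invariance for the matrix which is $u^v$ on $\{v\}\times[N]$, $v\in U$, and the identity on the other indices involved. The general case follows from Lemma \ref{FarAway}. Hence $\xi=\sum\lambda_\pi T_\pi$, the sum running over admissible partitions.

Call a segment \emph{isolated} in $\pi$ if it is a union of blocks. By the choice of the $g_l$, the number $\phi(a^L)$ is the sum of $\lambda_\pi$ over the admissible $\pi\leq\ker i$ in which all segments from $L$ are isolated. By inclusion and exclusion, the left hand side of \eqref{Alternating} is the sum of $\lambda_\pi$ over the admissible $\pi\leq\ker i$ without isolated segments.

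\emph{Step 4: There are no such partitions.}

Let $\pi\leq\ker i$ have no isolated segment. Choose a block $W$ and two segments $p<r$ met by it, with $r-p$ minimal. The common index $j$ on $W$ lies in $S_p\cap S_r$. Let $q$ be the position which (b) provides for $j$.

Since segment $q$ is not isolated, some block $W'$ meets both $q$ and another segment $q'$. Minimality gives $|q'-q|\geq r-p$, so $q'<p$ or $q'>r$. The index on $W'$ lies in $S_q$, so it is neither $j$ nor a neighbour of $j$. Thus $W$ and $W'$ are different blocks which cross, and the entry of $\gamma$ for their classes is zero. So $\pi$ is not admissible.
\end{proof}

\subsection{The operator-valued theorem}

\begin{theorem}\label{Sequences}
Let $\ee$ be the blow-up of $\gamma$. The following are equivalent.
\begin{itemize}
\item[(a)] The distribution is twin invariant.
\item[(b)] The distribution is invariant under $\Sigma_V$, and for each $U\subset V$ the algebras $M^U\langle x_i\;|\;i\in C\rangle$, where $C$ runs through the connected components of the graph on $I_U$, are free with amalgamation over $M^U$.
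\end{itemize}
If the rows of $\gamma$ are distinct, they are also equivalent to:
\begin{itemize}
\item[(c)] The distribution is invariant under $S_{F_N}^\ee$ for all $N$.
\end{itemize}
Under these conditions, the variables are $\ee$-independent over $M_\infty$, and those in any one class are identically distributed over $M_\infty$.
\end{theorem}
\begin{proof}
The statement about (c) is Lemma \ref{Exhaustion}.

Assume (a). If the $S_l$ lie in components $C_l$ with $C_l\neq C_{l+1}$, then Proposition \ref{Vanishing}(b) applies with $q=p+1$. This proves (b). Taking $U=V$ and $S_l=\{i(l)\}$ in both parts of that proposition gives $\ee$-independence over $M^V=M_\infty$. The claim on identical distribution follows from $E_V\circ g=E_V$.

Assume (b), and put $\xi(n):=\phi(x_{(c(1),n(1))}\cdots x_{(c(s),n(s))})$. This function lies in the span of the $T_\pi$, and we verify Lemma \ref{Span}(b). Let $\gamma_{vw}=0$ and $U=\{v,w\}$. The frozen variables lie in $M^U$, so we regard them as coefficients. The $M^U$-valued moment-cumulant formula \cite{Sp} gives $\xi=\sum_\sigma\phi(\kappa_\sigma)$, where $\sigma$ runs through the noncrossing partitions of the unfrozen positions.

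Since $E_U$ is $\Sigma_U$-invariant, $\kappa_\sigma$ depends only on the kernels of the indices within each block of $\sigma$. It vanishes if a block contains indices from different components. If $v\neq w$, no component meets both classes. So only those $\sigma$ contribute on whose blocks $c$ is constant, and $\phi(\kappa_\sigma)$ is a linear combination of $T_\pi$ with $\pi\leq\sigma$. If $v=w$, the components are single vertices, and $\phi(\kappa_\sigma)$ is a multiple of $T_\sigma$. In both cases Lemma \ref{Span}(b) holds, and (a) follows.
\end{proof}

\begin{remark}
For $d=1$ and $\gamma=(0)$ this is the theorem of \cite{KS}. Condition (b) is a conditional counterpart of the decomposition of graph products into amalgamated free products \cite{CF}.
\end{remark}

\section{The de Finetti theorem}

We return to a general graph $\ee$ on $I$.

\begin{example}\label{Examples}
The following graphs are clonable.
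\begin{itemize}
\item[(a)] All blow-ups.
\item[(b)] The Rado graph and Henson's universal homogeneous $K_r$-free graphs, $r\geq3$. Indeed, by their extension property one can add a non-adjacent copy of $v$ to any finite set $A\ni v$. Complements of clonable graphs are clonable as well.
\item[(c)] Almost every sample of a random graph on $\NN$ whose law is invariant under permutations. For fixed $v\in A$, the neighbourhoods in $A\setminus\{v\}$ of the vertices outside $A\setminus\{v\}$ form an exchangeable sequence with finitely many values. Almost surely, each value which occurs is repeated infinitely often.
\end{itemize}
\end{example}

\begin{lemma}\label{BlowUp}
Let $\ee$ be clonable and let $F\subset I$ be finite. There are disjoint infinite sets $J_v\ni v$, for $v\in F$, such that the graph on $J:=\bigcup_vJ_v$ is a blow-up with classes $J_v$.
\end{lemma}
\begin{proof}
Start with $J_v=\{v\}$ and visit each $v\in F$ infinitely often. At each visit, apply Definition \ref{DefGraphs}(a) to $v$ and the set of all vertices chosen so far, and add the resulting vertex to $J_v$.

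Suppose that $j'\in J_w\setminus\{w\}$ was chosen after $j\in J_v\setminus\{w\}$. Then $\ee_{jj'}=\ee_{jw}$, and for $v\neq w$ this equals $\ee_{vw}$. It remains to shrink each $J_v$ to an infinite set containing $v$ such that $\ee_{jv}$ is constant for $j\in J_v\setminus\{v\}$.
\end{proof}

If $\ee\neq\ee_\comm,\ee_\free$ is primitive, then neither adjacency nor non-adjacency is transitive on distinct vertices. In other words:
\begin{equation}\label{Paths}
\text{for each }e\in\{0,1\}\text{ there are distinct }a,b,c\text{ with }\ee_{ab}=\ee_{bc}=e\neq\ee_{ac}
\end{equation}

\begin{theorem}\label{DeFinetti}
Let $\ee\neq\ee_\free$ be clonable and primitive. Then conditions (i)--(iv) of Theorem \ref{Main} are equivalent. If they hold, $\rho$ is unique, $\phi$ is a trace, and $M_\infty$ is generated by the limits of the empirical moments $|A|^{-1}\sum_{i\in A}x_i^k$ as $|A|\to\infty$.
\end{theorem}
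\begin{proof}
Clearly (iii) implies (ii). Proposition \ref{Collapse} shows that (ii) implies (iv), and integrating Proposition \ref{Known}(b) shows that (iv) implies (i). Uniqueness and traciality were noted after Lemma \ref{Reduction}.

We now assume (i) and prove (iii). Automorphisms of finite induced subgraphs preserve the joint distribution of the corresponding variables. Moreover, Theorem \ref{Sequences} applies to each set $J$ from Lemma \ref{BlowUp}. We write $E_J$ for the conditional expectation of $W^*(x_j\;|\;j\in J)$ onto its tail algebra. Fix $k\in\NN$ and put $y_i:=x_i^k$.

\emph{Step 1: For $i\neq j$, the number $\phi(y_iy_j)$ depends only on $\ee_{ij}$.}

The transposition of $\{i,j\}$ shows that all $x_i$ have the same law, hence the same norm, and that $\phi(y_iy_j)=\phi(y_jy_i)$. If $i,j,l$ are distinct and $\ee_{ij}=\ee_{il}$, then $(j\;l)$ is an automorphism of $\{i,j,l\}$, so $\phi(y_iy_j)=\phi(y_iy_l)$.

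Now let $\{i,j\}$ and $\{i',j'\}$ be disjoint with $\ee_{ij}=\ee_{i'j'}=e$. If one of the four pairs between them also has the value $e$, we use the previous case twice. Otherwise $(i\;i')(j\;j')$ is an automorphism of $\{i,j,i',j'\}$. Thus $\phi(y_iy_j)=\alpha_{\ee_{ij}}$ with real numbers $\alpha_0,\alpha_1$.

\emph{Step 2: The number $\phi(y_iy_j)$ does not depend on $\ee_{ij}$ either.}

For $\ee_\comm$ there is nothing to prove. Otherwise, suppose that $\alpha_e>\alpha_{1-e}$ for some $e$. Choose $a,b,c$ as in \eqref{Paths}, and apply Lemma \ref{BlowUp} to $\{a,b,c\}$, obtaining the blow-up of a matrix $\gamma$. The element $z_v:=E_J(y_v)$ is a strong limit of averages of the $y_j$ over larger and larger subsets of $J_v$. So $\phi(z_vz_w)=\alpha_{\gamma_{vw}}$ for all $v,w$, including $v=w$. Hence:
\[\|z_a-z_b\|_2^2=\alpha_{\gamma_{aa}}+\alpha_{\gamma_{bb}}-2\alpha_e\leq0\]
Thus $z_a=z_b$, and likewise $z_b=z_c$. But then $\alpha_{1-e}=\phi(z_az_c)=\phi(z_az_b)=\alpha_e$, a contradiction. We write $\alpha$ for the common value.

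\emph{Step 3: The empirical moments converge to central elements.}

For finite $A\subset I$ put $y_A:=|A|^{-1}\sum_{i\in A}y_i$, and let $\beta:=\phi(y_i^2)\geq\alpha$. By Step 2:
\[\|y_A-y_{A'}\|_2^2=(\beta-\alpha)\sum_i\Big(\frac{1_A(i)}{|A|}-\frac{1_{A'}(i)}{|A'|}\Big)^2\leq(\beta-\alpha)\Big(\frac1{|A|}+\frac1{|A'|}\Big)\]
So $y_A$ converges strongly, as $|A|\to\infty$, to an element $m_k$ which does not depend on the choice of the sets $A$. In particular $m_k\in M_\infty$.

A vertex $j$ with a neighbour has infinitely many, by Lemma \ref{BlowUp}. Taking $A$ among them, we get $[x_j,m_k]=0$. Such a vertex $j$ exists since $\ee\neq\ee_\free$. If $i$ is isolated, Lemma \ref{BlowUp} for $\{i,j\}$ gives infinitely many further vertices adjacent to neither $i$ nor $j$. For a finite set $A$ of these, $(i\;j)$ is an automorphism of $A\cup\{i,j\}$, whence:
\[\|[x_i,y_A]\|_2=\|[x_j,y_A]\|_2\longrightarrow0\]
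So $m_k$ is central.

\emph{Step 4: Independence over $Z:=W^*(m_k\;|\;k\in\NN)$.}

Since $Z$ is central, there is a conditional expectation $E:M\to Z$. Given finitely many indices, choose $J$ containing them. By Step 3, we have $E_J(x_i^k)=m_k$ for $i\in J$. Thus $Z$ lies in the range of $E_J$, and $E=E\circ E_J$ on $W^*(x_j\;|\;j\in J)$.

It follows that $E(x_i^k)=m_k$, and that $E$ and $E_J$ agree on $Z\langle x_i\rangle$. The first fact says that the variables are identically distributed over $Z$. By the second, the $\ee$-independence with respect to $E_J$ from Theorem \ref{Sequences} implies $\ee$-independence over $Z$.

\emph{Step 5: We have $M_\infty=Z$.}

We know that $Z\subset M_\infty$. Let $a$ be a polynomial in the variables from a finite set $A$, and let $b$ be a polynomial in the other variables. The product of two reduced words with disjoint index sets is a reduced word. So Lemma \ref{Reduction} gives $E(ab)=E(a)E(b)$. By normality, this extends to all $b\in W^*(x_i\;|\;i\notin A)$. For $t\in M_\infty$ we obtain $\phi(a(t-E(t)))=0$ for every polynomial $a$, and therefore $t=E(t)\in Z$.
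\end{proof}

Every finite or countable graph is an induced subgraph of the Rado graph. This gives a characterization without any hypothesis on the graph.

\begin{corollary}
Let $\ee$ be any finite or countable graph, embedded as an induced subgraph in the Rado graph $\ee'$. A distribution of variables indexed by $\ee$ is a mixture if and only if it is the restriction of the distribution of a family on $\ee'$ which is invariant under all $S_F^{\ee'}$.
\end{corollary}

\section{The range of the de Finetti theorem}

The counterexamples below use Definition \ref{DefCond} only through \eqref{Factor} and identical distribution. They therefore apply to any other notion of conditional $\ee$-independence which satisfies \eqref{Factor}. A \emph{sign} is a variable with law $\frac12(\delta_{-1}+\delta_1)$.

\begin{proposition}\label{Imprimitive}
For every imprimitive $\ee$, there is a family satisfying condition (i) of Theorem \ref{Main} but not condition (ii).
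\end{proposition}
\begin{proof}
Let $[i]$ be the clique containing $i$ in whichever of the graph and its complement is a disjoint union of cliques. Choose one sign $y_C$ for each such clique $C$. We take these signs free in the first case and classically independent in the second. Put $x_i:=y_{[i]}$.

Let $F$ be finite, and intersect all cliques with $F$. The matrix $u$ of $S_F^\ee$ commutes with $\ee$, with the identity and with the matrix of ones. So it commutes with the matrix of the equivalence relation $[i]=[j]$, which means:
\[\sum_{i'\in[i]}u_{i'j}=\sum_{j'\in[j]}u_{ij'}\]
This element depends only on $[i]$ and $[j]$; call it $w_{[i][j]}$. The two expressions show that $w$ is a magic unitary. In the second case, its entries in different rows and columns commute by $\mathring R^\ee$, and so all its entries commute. For the moments of $(x_i)$, the right hand side of \eqref{Fixed} is:
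\[\sum_{C(1),\ldots,C(k)}\phi(y_{C(1)}\cdots y_{C(k)})\,w_{C(1)[j(1)]}\cdots w_{C(k)[j(k)]}\]
By Proposition \ref{Known}(b) for $\ee_\free$ or $\ee_\comm$, this equals $\phi(y_{[j(1)]}\cdots y_{[j(k)]})1$. So (i) holds.

Under (ii), the number $\phi(x_ix_j)$ would be the same for all $i\neq j$, by \eqref{Factor}. But it takes both values $0$ and $1$.
\end{proof}

\begin{corollary}\label{Dichotomy}
Let $\ee$ be clonable or homogeneous. Then (i) and (ii) are equivalent for all families if and only if $\ee$ is primitive.
\end{corollary}
\begin{proof}
By the classification of Lachlan and Woodrow \cite{LW}, a countably infinite homogeneous graph is, up to complementation, a disjoint union of cliques, a Henson graph or the Rado graph. So the primitive ones are clonable by Example \ref{Examples}. Now combine Theorem \ref{DeFinetti}, Proposition \ref{Imprimitive} and, for $\ee_\free$, the theorem of \cite{KS}.
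\end{proof}

\begin{proposition}\label{Triangle}
Let $\ee$ be the disjoint union of a triangle $D=\{1,2,3\}$ and an infinite triangle-free graph. Then (i) does not imply (ii).
\end{proposition}
\begin{proof}
Let $x_1,x_2$ be independent signs and put $x_3:=x_1x_2$. These three signs are exchangeable and pairwise independent. Let the other variables be $\ee$-independent signs, jointly free from $\{x_1,x_2\}$.

If $D\not\subset F$, the variables in $F$ are $\ee$-independent signs, and Proposition \ref{Known}(b) gives invariance. So let $D\subset F$. For $D=\{i,i',i''\}$ and $j\notin D$, write:
\[u_{ij}=\sum_{j',j''}u_{ij}u_{i'j'}u_{i''j''}\]
A summand vanishes unless $\ee_{jj'}=\ee_{j'j''}=1$. In that case its first two factors commute, and it vanishes unless also $\ee_{jj''}=1$. As $j$ lies in no triangle, $u_{ij}=0$. Similarly $u_{ji}=0$.

Thus $u$ has two diagonal blocks, on $D$ and on $F\setminus D$, and the entries of the first commute. Each of the two subfamilies is invariant under its block. Inserting the arguments of one fixed function as an interval among those of another gives a fixed function. By the moment-cumulant formulas, all moment functions are therefore fixed if and only if all free cumulant functions are fixed. Since mixed cumulants of the two subfamilies vanish, (i) follows.

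If (ii) held, then $m:=E(x_i)$ would satisfy $\phi(m^2)=\phi(x_1x_2)=0$ and $\phi(m^3)=\phi(x_1x_2x_3)=1$, which is impossible.
\end{proof}

Taking Henson's triangle-free graph in this proposition, we obtain a primitive graph for which Definition \ref{DefGraphs}(a) fails only for $v\in D$.

\section{The quantum groups $H_F^\ee$, $\mathring B_F^\ee$, $\mathring O_F^\ee$ and $O_F^\ee$}

The quantum group $O_F^\ee\supset\mathring O_F^\ee$ of \cite{SpWe} is the quantum subgroup of the free orthogonal quantum group given by the relations $R^\ee$:
\[u_{ik}u_{jl}=\begin{cases}u_{jl}u_{ik}&\text{if }\ee_{ij}=1,\ \ee_{kl}=1\\u_{jk}u_{il}&\text{if }\ee_{ij}=1,\ \ee_{kl}=0\\u_{il}u_{jk}&\text{if }\ee_{ij}=0,\ \ee_{kl}=1\end{cases}\]
A de Finetti theorem for it is asked for in \cite[Sect.~11.4]{SpWe}. Part (d) below shows that in our setting there is only a trivial one. We count point masses as semicircular laws.

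\begin{theorem}\label{Others}
Let $\ee\neq\ee_\comm,\ee_\free$ be clonable and primitive. In the following statements, invariance is required for all finite $F$.
\begin{itemize}
\item[(a)] Invariance under $H_F^\ee$ holds if and only if the distribution is a mixture in which $\rho$-almost every $\mu$ is symmetric.
\item[(b)] Invariance under $\mathring O_F^\ee$ holds if and only if it is a mixture in which almost every $\mu$ is centered semicircular.
\item[(c)] Suppose that $\ee$ has an infinite edgeless set of vertices. Then invariance under $\mathring B_F^\ee$ holds if and only if the distribution is a mixture in which almost every $\mu$ is semicircular.
\item[(d)] Invariance under $O_F^\ee$ holds if and only if all $x_i$ are zero.
\end{itemize}
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition \ref{Known}(b), and it is trivial in (d). For necessity, note that all four quantum groups contain $S_F^\ee$, so that Theorem \ref{DeFinetti} applies.

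Let $K\subset I$ be a finite clique or edgeless set. Let $A\subset I\setminus K$ be infinite, with each of its vertices adjacent to all or none of $K$. Let $O$ be a real orthogonal matrix indexed by $K$, and let $u=O\oplus1$ on $K\cup A'$, where $A'\subset A$ is finite. If $u_{ik}u_{jl}\neq0$, then either $\ee_{ij}=\ee_{kl}$ or all four indices lie in $K$. Hence $u$ satisfies $\mathring R^\ee$ if $K$ is edgeless. If $K$ is a clique, it satisfies $R^\ee$, since the relations for indices in $K$ hold for any scalar matrix.

Suppose that the distribution is invariant under all these matrices $u$. Fix $j\in K$ and put $y:=\sum_iO_{ij}x_i$. Then $\phi((y^k-x_j^k)z)=0$ for all $z$ in $W^*(x_a\;|\;a\in A)$, an algebra which contains $M_\infty$. Thus $E(y^k)=E(x_j^k)$, which is a polynomial identity in the $m_k$. Consequently, for almost every $\mu$, the variable $\sum_iO_{ij}X_i$ has the law $\mu$ if the $X_i$ are $\ee$-independent with law $\mu$. This means:
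\begin{equation}\label{Cumulants}
\kappa_r(\mu)\Big(\sum_{i\in K}O_{ij}^r-1\Big)=0\qquad\text{for all }r
\end{equation}
Here the $\kappa_r$ are free cumulants if $K$ is edgeless, and classical cumulants if $K$ is a clique.

(a) Take a single vertex for $K$, and $O=-1$. All odd cumulants vanish.

(b) Take $a,b,c$ from \eqref{Paths} with $e=1$, and put $K=\{a,c\}$ and $A=J_b$ as in Lemma \ref{BlowUp}. For the rotation by $\pi/4$, equation \eqref{Cumulants} gives $\kappa_r(\mu)=0$ for $r\neq2$.

(c) Take $K$, with three elements, and $A$ inside the edgeless set. The matrix $O_{ij}=\frac23-\delta_{ij}$ is orthogonal and has row and column sums $1$. We obtain $\kappa_r(\mu)=0$ for $r\geq3$.

(d) By (b), almost every $\mu$ is centered semicircular. Repeating the argument of (b) with $e=0$, we see that its fourth classical cumulant vanishes. So $2\mu_2^2=\mu_4=3\mu_2^2$, and $\mu=\delta_0$.
\end{proof}

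\section{Open questions}\label{SectOpen}

\subsection{About graphs which are not clonable}

Proposition \ref{Triangle} shows that clonability cannot be omitted from Theorem \ref{DeFinetti}. However, it is not necessary for (i) to imply (iv). Let $\ee$ be the disjoint union of the Rado graph and one edge. The part of a finite set $F$ lying in that edge can be swapped with a copy inside the Rado graph which is disjoint from, and not adjacent to, the rest of $F$. So the mixture on the Rado graph gives all the moments.

Is there a combinatorial description of all graphs for which (i) implies (iv)? Test cases are the infinite path, the regular tree of infinite degree, and two infinite cliques joined by a perfect matching.

\subsection{About imprimitive graphs}

For imprimitive blow-ups, Theorem \ref{Sequences} shows that (i) still implies $\ee$-independence over the tail algebra. Only the identical distribution of different classes can fail. Which pairs of a tail algebra and conditional distributions of the classes can occur?

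\subsection{About finite graphs}

For finite sequences, the classical and free de Finetti theorems have approximate versions \cite{Cur,BCS}. Replace each vertex of a fixed finite graph satisfying \eqref{Paths} by $N$ copies. Are the moments of a tracial family of contractions, invariant under all $S_F^\ee$, within $O(1/N)$ of those of a mixture?

\end{document}
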